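\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\e}{\epsilon}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{How to reuse a one-time pad indefinitely, and what it costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The key which authenticates a quantum message can be used again if the message is accepted. Existing guarantees weaken with every use: sending $N$ messages of $m$ qubits with total error $2^{-s}$ takes about $2s+2\log N$ extra qubits per message, and a rejection destroys about $2m+2s+2\log N$ bits of key. We give an efficient protocol whose total error does not depend on the number of messages. It adds $\frac32 s+O(1)$ qubits to each message, loses no key on acceptance, and loses $2m+s+O(1)$ bits on rejection. For $m>s/2$ we prove that both figures are optimal up to additive constants, even for a single message. The protocol changes the key slightly after each use. Some change is necessary: if the same key is used throughout, the overhead must be at least $\frac32 s+\frac12\log N-O(1)$, and this too is tight for long messages.
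\end{abstract}
\maketitle

A classical ciphertext can be copied without anyone noticing, and so a one-time pad must be thrown away after use. A quantum ciphertext behaves differently. Alice can encrypt $m$ qubits with $2m$ bits of key \cite{pqc}, and with a little more key she can authenticate them \cite{bcgst}. If Bob finds that the message has arrived intact, then Eve has learned almost nothing, and the key is still of value.

Oppenheim and Horodecki \cite{oh} turned this observation into recycling rates. With $t$ check qubits and a key of $2m+2t$ bits, they recover about $2m+t$ bits on acceptance and $m+t$ on rejection, assuming that Eve holds no purification of the message. Hayden, Leung and Mayers \cite{hlm} proved, without this assumption, that the $2m$ encryption bits can be composably recycled on acceptance. It was then shown that the whole key can be kept \cite{gyz,am,portmann}, and further codes with this property have since been found \cite{ds,tbgc}. There are related results for classical messages \cite{classical}, and recent work studies reuse of a key after failed verifications \cite{jiang}.

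The strongest guarantee we know of is Portmann's \cite{portmann}. With $r$ extra qubits, his scheme has composable error $2^{1-r/2}$. It keeps the whole key on acceptance and loses $2m+r$ bits on rejection, a loss which he shows to be optimal within his family of protocols.

How many times, then, can the pad be reused? Composition multiplies the error by the number of messages $N$. A total error of $2^{-s}$ thus calls for $r=2s+2\log N+2$ (logarithms are base 2). One must either fix $N$ in advance or let the parameters grow with time, as is done for streams of key \cite{mqr}.

This dependence on $N$ is not only an artifact of the analysis. If Eve rotates each ciphertext by a small angle $\theta$, her chance of being caught is of order $N\theta^2$, while the undetected effects can add up in proportion to $N\theta$. Brodutch {\it et al.} used such gentle attacks against Wiesner's money \cite{bnsu}. We will prove that they wear out every authentication scheme which keeps its key unchanged.

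Our main result is that this wear can be prevented, and that unlimited reuse costs only a constant number of qubits more than a single use. For $m>s/2$ and total error $2^{-s}$ the comparison is as follows. In every row, no key is lost on acceptance.
\begin{center}
\begin{tabular}{l|c|c}
 & extra qubits per message & key lost on rejection\\ \hline
Ref.~\cite{portmann}, $N$ messages & $2s+2\log N+2$ & $2m+2s+2\log N+2$\\
Theorem \ref{thm:main}, any number of messages & $\lfloor 3s/2\rfloor+10$ & $2m+s+9$\\
Theorem \ref{thm:converse}, lower bound for one message & $3s/2-6$ & $2m+s-4$
\end{tabular}
\end{center}

Two ideas are involved. The first is to replace some check qubits by maximally mixed qubits which Bob throws away. They detect nothing, but an error which touches them can no longer interfere with the undisturbed message. (Mixed padding is used for another purpose in \cite{haug}.) The second is to let the key take a lazy random walk on an expander graph, a classical tool for recycling randomness \cite{iz}. The steps are discarded, and this steadily destroys the coherence between Eve's successive attacks.

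Section \ref{sec:recycle} contains the protocol, its security proof and the lower bounds. Applications are given in Section \ref{sec:app}, and we close in Section \ref{sec:disc}.

\section{Recycling a private key without limit}
\label{sec:recycle}

We begin with a definition wide enough to serve for the lower bounds as well.

\begin{definition}\label{def:scheme}
A recycling scheme for $m$-qubit messages, with overhead $r$ and loss $\ell$, uses a key $k$ which is initially uniform on a set $\cK$. One round runs as follows.
\begin{itemize}
\item Alice draws a private string $w$, whose distribution may depend on $k$, and applies a channel $\cE_{k,w}$ from $m$ to $n=m+r$ qubits.
\item Bob applies an instrument which either rejects, or accepts and outputs a string $w'$ and $m$ qubits. If $\cB_{k,w'}$ is the completely positive map for outcome $w'$, then $\cB_{k,w}\cE_{k,w}$ must be the identity.
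\item Bob announces his verdict over a public authenticated channel. On acceptance he may add a fresh random value $c$. The keys then become $h_c(k,w)\in\cK$ for Alice and $h_c(k,w')\in\cK$ for Bob.
\item On rejection each party keeps $f(k)\in\cK'$, where $|\cK'|=2^{-\ell}|\cK|$.
\end{itemize}
The scheme is \emph{static} if there is no $w$ and the key is unchanged on acceptance.
\end{definition}

The schemes of \cite{gyz,am,portmann,ds,tbgc} which recycle the whole key are static.

In a \emph{session}, Eve supplies Alice's messages, which may be entangled with her memory, and she receives Bob's output messages. Before each round she chooses one of three moves.
\begin{itemize}
\item \emph{Transmit.} She gives Alice a message, acts on the ciphertext, and passes the result to Bob.
\item \emph{Impersonate.} She first gives Bob a ciphertext and sees his output, including $f(k)$ if he rejects. Only afterwards does she obtain Alice's ciphertext for a message of her choice.
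\item \emph{Stop.}
\end{itemize}
The session ends when she stops or at the first rejection. She is then given the keys which Alice and Bob hold. This is how we test that those keys are fit for any later use.

In an \emph{ideal session}, the ciphertexts and announcements come from a simulator which sees neither messages nor keys. An accepted message is delivered untouched, and an impersonation is always rejected. The final keys are equal, uniform on $\cK$ or $\cK'$, and independent of everything else.

\begin{definition}
A scheme has error $\e$ over $N$ rounds if, for some simulator, no Eve who uses at most $N$ rounds distinguishes the real session from the ideal one with advantage greater than $\e$.
\end{definition}

The advantage is the difference between her probabilities of outputting $1$. This is the composable criterion of \cite{portmann}, applied to the whole session.

\subsection{Key recycling with a moving key}

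The $n$ qubits are divided into the message $M$, a three-qubit register $W$, a register $J$ of $j$ junk qubits, and a register $T$ of $t$ check qubits. We write $P_e$ for the Pauli operator with binary label $e$.

The key is $k=(a,x,y)$. Here $a$ selects a Clifford unitary $U_a$ from the family in Lemma \ref{lem:code} below, $x$ has $2m+6$ bits, and $y$ has $t$ bits. We add an unused bit to $a$ if necessary, so that the key length $\kappa$ is even, and identify $\cK$ with $\mathbb{Z}_{2^{\kappa/2}}^2$.

We use the Margulis--Gabber--Galil expander \cite[Sec.~8]{hlw}. It consists of eight explicit affine permutations $g_w$ of this set, $w\in\{0,1\}^3$, whose average has operator norm at most $\lambda_0=5\sqrt2/8$ on functions of mean zero.

\begin{protocol}[Authentication with a moving key]\label{pro:main}
\rm\mbox{}
\begin{enumerate}
\item Alice prepares $W$ in $\ket w$ for a uniformly random $w$, $J$ in the maximally mixed state, and $T$ in $\ket0$.
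\item She applies $P_x$ to $MW$, $X^y$ to $T$, and then $U_a$ to all $n$ qubits, which she sends to Bob.
\item Bob undoes these unitaries and measures $T$. If the result is not $0$ he rejects, and both parties keep only $a$.
\item Otherwise he outputs $M$, measures $W$ to obtain $w'$, and discards $J$. He tosses a fair coin $c$ and announces it with his acceptance.
\item If $c=0$ the key is unchanged. If $c=1$, Alice replaces it by $g_w(k)$ and Bob by $g_{w'}(k)$. They discard $w$ and $w'$.
\end{enumerate}
\end{protocol}

Without $W$, $J$ and the last step, this is the scheme of \cite{bcgst}.

\begin{theorem}\label{thm:main}
Let $s$ be a positive integer and $m>s/2$. With $t=s+3$ and $j=\lfloor s/2\rfloor+4$, Protocol \ref{pro:main} has error $2^{-s}$ over any number of rounds. Its parameters are
\[
r=\lfloor 3s/2\rfloor+10,\qquad \ell=2m+s+9,\qquad \kappa=2m+11s+2\log m+O(1),
\]
and each round takes time polynomial in $m$.
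\end{theorem}

We need two lemmas. The first sharpens the strong purity testing property of \cite{portmann}. Let $e^a$ be the label of $U_a^\dagger P_eU_a$. We call $e$ \emph{undetected} by $a$ if $e^a$ has no $X$ part on $T$, and \emph{silent} if, in addition, $e^a$ is trivial on $J$. The construction combines a standard polynomial hash \cite{aghp} with Clifford operations over a finite field, as in \cite{chau}.

\begin{lemma}\label{lem:code}
Let $t,j\ge1$ and $u=t+2j\le n$. There are efficiently implementable Clifford unitaries $U_a$, indexed by strings of $5u+2\lceil\log 2n\rceil$ bits, such that for every $e\neq0$
\[
\Pr_a[e\text{ is undetected}]\le\delta_1:=2^{1-t},\qquad
\Pr_a[e\text{ is silent}]\le\delta_2:=5\cdot2^{-t-2j}.
\]
\end{lemma}

\pf Fix a set $Q$ of $u$ qubits containing $J$ and $T$. Write a label as $(\mu,\nu;\zeta)$, where $\mu$ and $\nu$ are its $X$ and $Z$ parts on $Q$, and $\zeta$ is the rest. We define $e\mapsto e^a$ in two stages.

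Let $q=u+\lceil\log2n\rceil$, and take $\alpha,\beta$ uniform in $\FF_{2^q}$. Let $p_\zeta$ be the polynomial whose coefficients are the bits of $\zeta$, and let $H(\zeta)$ be the first $u$ coordinates of $\beta p_\zeta(\alpha)$. For $\zeta\ne0$ we have $p_\zeta(\alpha)=0$ with probability at most $2n/2^q\le2^{-u}$, and otherwise $H(\zeta)$ is uniform.

Since $H$ is linear, for each $i$ there is a Pauli operator outside $Q$ which anticommutes with $P_\zeta$ exactly when $H(\zeta)_i=1$. The first stage is conjugation by these operators, the $i$th being controlled by the $i$th qubit of $Q$. It never changes $\mu$, and it maps $(0,\nu;\zeta)$ to $(0,\nu+H(\zeta);\zeta)$. A nonzero label therefore ends with $(\mu,\nu)=0$ with probability at most $2\cdot2^{-u}$.

For the second stage, identify $\mu$ and $\nu$ with elements of $\FF_{2^u}$ through a pair of trace-dual bases. The symplectic form on $Q$ becomes $\mathrm{Tr}(\mu\nu'+\mu'\nu)$. With independent uniform $\alpha_1,\alpha_2,\alpha_3$, apply in turn
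\[
\nu\mapsto\nu+\alpha_1\mu,\qquad \mu\mapsto\mu+\alpha_2\nu,\qquad \nu\mapsto\nu+\alpha_3\mu .
\]
These maps are symplectic, and so have efficient Clifford circuits. Suppose $(\mu,\nu)\neq0$. After the first map $\nu\ne0$, except with probability at most $2^{-u}$. The second then makes $\mu$ uniform, and unless $\mu=0$ the third makes $\nu$ uniform.

Hence the part of $e^a$ on $Q$ falls in a given set of density $\delta$ with probability at most $\delta+4\cdot2^{-u}$. The two sets of interest have densities $2^{-t}$ and $2^{-u}$. \QED

The second lemma describes the last step of the protocol. Let $K$ be a register holding the key, and let $\ket+$ denote the uniform superposition on any register. Put $\Gamma_0=I$ and $\Gamma_1\ket{k,w}=\ket{g_w(k),w}$, and define
\begin{equation}
S=\frac1{\sqrt2}\sum_{c=0,1}\ket c\otimes\bra+_W\,\Gamma_c .
\end{equation}
This operator tosses the coin, moves the key, and keeps the component in which the discarded step is in the state $\ket+$. Note that $S\ket+_{KW}=\ket+\ket+_K$.

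\begin{lemma}\label{lem:damp}
Let $v$ and $\xi$ be vectors on $KW$ and any other registers, with $\bra+_{KW}\,\xi=0$. Then
\[
\|S(v+\xi)\|^2\le\|v\|^2+17\|\xi\|^2 .
\]
\end{lemma}

The point is that no term of order $\|v\|\,\|\xi\|$ appears.

\medskip
\pf We have $S^\dagger S=\frac12(\Omega_0+\Omega_1)$, where $\Omega_c=\Gamma_c^\dagger(I\otimes\proj+_W)\Gamma_c$. Both projectors fix $\ket+_{KW}$. On its orthogonal complement $\|\Omega_0\Omega_1\|\le\lambda_0$, because $\bra+_W\Gamma_1\ket+_W$ is the average of the $g_w$. Any two projectors satisfy $\|\Omega_0+\Omega_1\|\le1+\|\Omega_0\Omega_1\|$, so
\begin{equation}\label{eq:gap}
S^\dagger S\le\proj++\gamma\,(I-\proj+),\qquad\gamma=\tfrac12(1+\lambda_0).
\end{equation}
Split $v=v_\parallel+v_\perp$ accordingly. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\|v_\parallel\|^2+\gamma\|v_\perp+\xi\|^2\le\|v\|^2+\frac{\gamma}{1-\gamma}\|\xi\|^2 .
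\end{equation}
Finally $\gamma/(1-\gamma)=(1+\lambda_0)/(1-\lambda_0)<17$. \QED

We now prove Theorem \ref{thm:main}. As in \cite{oh}, we hold the key in superposition. The simulator is the usual one \cite{sim,portmann}. It sends halves of $n$ EPR pairs, accepts if the pairs are intact when they return, and tosses a fair coin. We write $\ket\Phi$ for the standard maximally entangled state and $\Phi$ for its projector.

\medskip
\pf We first dispose of impersonation. Replace Eve by an adversary who stops where Eve would first impersonate, receives the keys, and runs the rest of the real protocol herself. Nothing changes in the real session.

In the ideal session she now runs the impersonation with a perfect key. Bob's test amounts to applying $U_a^\dagger$, measuring $T$, and comparing the result with $y$, so he accepts with probability $2^{-t}$. If he ignored the comparison and always rejected, nothing he outputs would depend on $x$ or $y$. Alice's ciphertext would then be maximally mixed and independent of all that Eve holds, exactly as in the ideal session. At a cost of $2^{-t}$, we may therefore assume that Eve never impersonates.

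\medskip\noindent{\it A component of the real session.}
We take Eve's operations to be unitary, and her decisions to stop to be projective measurements. Her attack on a given ciphertext is $\sum_eP_e\otimes A_e$, where the $A_e$ act on her memory and $\sum_eA_e^\dagger A_e=I$. We suppress the round index on these operators. We hand her each coin in the state $\ket+$. A classical coin is the special case in which she copies it to a register she never touches again.

Let the two keys start in the uniform superposition of the states $\ket{k,k}$. Let Alice prepare $W'W$ and $J'J$ in the state $\ket\Phi$, keeping $W'$ as her copy of $w$. The keys and $W'$ are only used as controls or permuted in the computational basis. Measuring the keys at the end therefore reproduces the real session.

The registers $W'W$ and $J'J$ are discarded after an accepted round, so we may test whether they are in the state $\ket\Phi$ without affecting Eve's view. Let $\phi$ be the component of the final vector in which all these tests pass. It is a direct sum over the time and manner in which the session ends. For any such vector, write $\rho(\phi)$ for the result of measuring the output keys and tracing out the discarded registers. Then
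\begin{equation}\label{eq:real}
\rho_{\rm real}\ge\rho(\phi).
\end{equation}

In this component $w'=w$ in every accepted round, so the keys remain equal. We abbreviate $\ket{k,k}$ by $\ket k_K$ and $\ket{w,w}$ by $\ket w_W$. After decoding, the error $P_e$ becomes
\[
Q_{k,e}=(P_x\otimes X^y)^\dagger U_a^\dagger P_eU_a(P_x\otimes X^y)=\pm U_a^\dagger P_eU_a .
\]
For fixed $a$ the sign is a character of $(x,y)$. Two errors have the same character exactly when their labels $e^a$ agree on $MW$ and in the $Z$ part on $T$.

An accepted round which passes the tests acts as $SR$. Here $R$ appends $\ket+_W$ and applies $\sum_eD_e\otimes A_e$, with
\[
D_e=\sum_{k,w}\proj{k,w}\otimes\bra{w,\Phi,0}Q_{k,e}\ket{w,\Phi,0}.
\]
The matrix element is taken on $W$, $J'J$ and $T$, and is an operator on $M$. Let $F$ be the part of the round in which Bob rejects. Since $R$ and $F$ come from orthogonal projections of one isometry,
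\begin{equation}\label{eq:iso}
\|Rv\|^2+\|Fv\|^2\le\|v\|^2\qquad\text{for every }v.
\end{equation}

\medskip\noindent{\it A component of the ideal session.}
Define $\psi$ in the same way as $\phi$, but with $\sum_eD_e\otimes A_e$ replaced by its $e=0$ term, $I\otimes A_0$. The vector entering round $i$ then has the form $\ket+_K\psi_i$. Put
\[
p_i=\sum_{e\ne0}\|A_e\psi_i\|^2=\|\psi_i\|^2-\|A_0\psi_i\|^2 .
\]
Since $\|\psi_{i+1}\|\le\|A_0\psi_i\|$, we have $\sum_ip_i\le1$.

In the ideal session, acceptance applies $A_0$ to Eve's memory and rejection applies $\sum_{e\neq0}A_e(\cdot)A_e^\dagger$. The branches of $\rho(\psi)$ in which Eve stops thus agree exactly with the ideal ones.

Now consider a rejecting branch $F\ket+_K\psi_i$ for a fixed $a$. The cross term between two different errors vanishes. If their labels $e^a$ differ on $MW$ or in the $Z$ part on $T$, it is removed by the average over $x,y$. If they differ on $J$ or in the $X$ part on $T$, it is removed by the trace over $J'J$ or $T$. What remains is the ideal branch with the undetected errors left out. By Lemma \ref{lem:code},
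\begin{equation}\label{eq:ideal}
\rho_{\rm ideal}\ge\rho(\psi),\qquad1-\|\psi\|^2\le\delta_1\sum_ip_i\le\delta_1 .
\end{equation}

\medskip\noindent{\it Comparing the components.}
The deviation created in round $i$ is
\[
\xi_i=\sum_{e\ne0}(D_e\otimes A_e)\ket+_{KW}\psi_i .
\]
For a given $a$, the operator $D_e$ vanishes unless $e$ is silent. Distinct silent errors, including $e=0$, have distinct characters. Hence $\bra+D_e^\dagger D_{e'}\ket+=0$ for $e\ne e'$, while $\bra+D_e^\dagger D_e\ket+\le\delta_2I$ for $e\neq0$. It follows that
\begin{equation}\label{eq:xi}
\bra+_{KW}\,\xi_i=0,\qquad\|\xi_i\|^2\le\delta_2\,p_i .
\end{equation}

Let $\chi_i$ be the difference between the two vectors entering round $i$, so that $\chi_1=0$. After the round, the difference is $F\chi_i$ on rejection and $S(R\chi_i+\xi_i)$ on acceptance. Eve's next decision splits the latter into orthogonal parts $\chi_{i+1}$ and $\chi_i^{\rm stop}$. Lemma \ref{lem:damp} and Eqs.~(\ref{eq:iso}) and (\ref{eq:xi}) give
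\[
\|\chi_{i+1}\|^2+\|\chi^{\rm stop}_i\|^2+\|F\chi_i\|^2\le\|\chi_i\|^2+17\delta_2\,p_i .
\]
Summing over the rounds, however many there are, we find
\begin{equation}\label{eq:sum}
\|\phi-\psi\|^2=\sum_i\left(\|\chi_i^{\rm stop}\|^2+\|F\chi_i\|^2\right)\le17\delta_2 .
\end{equation}

By Eqs.~(\ref{eq:real}) and (\ref{eq:ideal}), any final test $0\le\Lambda\le I$ satisfies
\[
\tr\,\Lambda(\rho_{\rm ideal}-\rho_{\rm real})\le\delta_1+\tr\,\Lambda(\rho(\psi)-\rho(\phi))\le\delta_1+2\|\phi-\psi\| ,
\]
and so does $I-\Lambda$. Including impersonation, the error is at most
\begin{equation}\label{eq:error}
2^{-t}+\delta_1+2\|\phi-\psi\|\le3\cdot2^{-t}+19\cdot2^{-t/2-j}.
\end{equation}
For the stated $t$ and $j$ this is at most $\frac{31}{32}2^{-s}$. The condition $u\le n$ of Lemma \ref{lem:code} is equivalent to $m>s/2$. The parameters follow from $r=3+j+t$, $\ell=2m+6+t$ and the length of $a$. \QED

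\subsection{Doing without Bob's coin}

In earlier schemes Bob sends back only his verdict. We can match this by letting two keys take turns. The coin for the resting key then travels in a message protected by the other.

\begin{theorem}\label{thm:onebit}
For $m>s/2$ there is an efficient scheme with error $2^{-s}$ over any number of rounds in which Bob announces only his verdict. It has $r=\lfloor3s/2\rfloor+12$, $\ell=2m+s+11$ and a key of $4m+O(s+\log m)$ bits.
\end{theorem}

\pf The shared key is $(k,\bar k,\bar w)$. Alice encodes with $k$ as in Protocol \ref{pro:main}, using one more junk qubit. She tosses $c$ herself and puts it in a fourth qubit of $W$, covered by two more bits of $x$. On acceptance the key becomes $(h_c(\bar k,\bar w),k,w)$, where $h_c$ is the update of Protocol \ref{pro:main}. On rejection the parties keep $(a,\bar k,\bar w)$.

Define $\phi$ as before, with these tests: the two copies of $(w,c)$ agree, and $J'J$ and the discarded copies of $\bar w$ are in the state $\ket\Phi$. An accepted round now applies $S$ to $(\bar k,\bar w)$, appends $w$ in the state $\ket+$, and applies $\sum_eD_e\otimes A_e$, which is block diagonal in $(k,w,c)$. Define $\psi$ by keeping the $e=0$ term. The treatment of impersonation and the proofs of Eqs.~(\ref{eq:real}), (\ref{eq:ideal}) and (\ref{eq:xi}) are unchanged, since they hold for each value of $c$. In particular, $\xi_i$ is orthogonal to $\ket+$ on the pair $(k,w)$, to which $S$ is applied in the next round.

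Include Eve's decision in round $i$. Let $C_i$ be the part of the round which accepts and passes the tests, and $F_i$ the part which stops or rejects. Then $C_i^\dagger C_i+F_i^\dagger F_i\le I$ and $C_i^\dagger C_i\le S^\dagger S$. Averaging these gives
\[
C_i^\dagger C_i+\tfrac12F_i^\dagger F_i\le\tfrac12(I+S^\dagger S),
\]
and the right side obeys Eq.~(\ref{eq:gap}) with $\gamma$ replaced by $(1+\gamma)/2$. The differences satisfy $\chi_{i+1}=C_i\chi_i+\xi_i$. Since $(1+\gamma)/(1-\gamma)<34$, Eq.~(\ref{eq:cs}) yields
\[
\|C_{i+1}\chi_{i+1}\|^2+\tfrac12\|F_{i+1}\chi_{i+1}\|^2\le\|C_i\chi_i\|^2+34\|\xi_i\|^2 .
\]
Summing gives $\|\phi-\psi\|^2\le68\delta_2$ in place of Eq.~(\ref{eq:sum}). The extra junk qubit divides $\delta_2$ by four, so the error bound is the same. \QED

\subsection{The price of recycling}

We next show that the overhead and loss in Theorem \ref{thm:main} can be improved by at most $16$ qubits and $13$ bits, even if only one message is to be sent.

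\begin{theorem}\label{thm:converse}
Every recycling scheme with error $\e=2^{-s}\le1/4$ over one round satisfies
\[
r\ge\min\left\{\tfrac32s-6,\ 2m+s-3\right\},\qquad\ell\ge2m+s-4 .
\]
\end{theorem}

The smaller loss on rejection found in \cite{oh} therefore depends on the assumption that Eve holds no purification.

Put $d=2^m$ and $D=2^n$. Part (i) of the following lemma is the familiar form of a reversible channel \cite{kl}.

\begin{lemma}\label{lem:structure}
A scheme with error $\e$ has the following properties.
\begin{itemize}
\item[(i)] $\cE_{k,w}$ has Kraus operators $\sqrt{\sigma_\alpha}\,V_\alpha$, $\alpha=1,\dots,L_{kw}$, where the $\sigma_\alpha>0$ sum to one and the $V_\alpha$ are isometries. For fixed $k$, the ranges of these isometries, over all $w$ and $\alpha$, are mutually orthogonal.
\item[(ii)] $\cB_{k,w'}(X\,\cE_{k,w}(\rho))=\delta_{ww'}\,\cE_{k,w}^\dagger(X)\,\rho$ for all operators $X$ and $\rho$.
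\item[(iii)] Let $\Pi_k$ project onto the sum of the ranges in (i). Then $\EE_k\tr(\Pi_k\omega)\le\e$ for every state $\omega$. In particular $\EE_k\sum_wL_{kw}\le\e2^r$.
\end{itemize}
\end{lemma}

\pf Let $E_\alpha$ and $B_\beta$ be Kraus operators of $\cE_{k,w}$ and $\cB_{k,w}$, and let $O_w=\sum_\beta B_\beta^\dagger B_\beta$. Since the composition is the identity, $B_\beta E_\alpha=b_{\beta\alpha}I$ for some scalars, and $O_wE_\alpha=E_\alpha$. As $\sum_{w'}O_{w'}\le I$, Bob's Kraus operators for $w'\ne w$ annihilate $E_\alpha$. This gives orthogonality for different $w$, and (ii) for $w'\neq w$.

Next, $\sum_\beta\bar b_{\beta\alpha}B_\beta=E_\alpha^\dagger O_w=E_\alpha^\dagger$. Thus $E_\alpha^\dagger E_{\alpha'}$ is a multiple of $I$, and diagonalizing the matrix of these multiples gives (i). The same identity gives
\[
\cB_{k,w}(X\cE_{k,w}(\rho))=\sum_{\alpha,\beta}\bar b_{\beta\alpha}B_\beta XE_\alpha\rho=\sum_\alpha E_\alpha^\dagger XE_\alpha\,\rho ,
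\]
which is (ii). Finally, an impersonation with the state $\omega$ succeeds with probability at least $\EE_k\tr(\Pi_k\omega)$. Taking $\omega=I/D$ gives the last claim. \QED

For an operator $Y$ on $M$, let
\[
\|Y\|_\circ=d^{-1/2}\,\big\|Y-(\tr\,Y/d)\,I\big\|_2 .
\]
This is the length of the part of $(I\otimes Y)\ket\Phi$ orthogonal to $\ket\Phi$. Let $\cN_{c,k'}$ be the average of $\cE_{k,w}$ in an undisturbed round, conditioned on the coin $c$ and the new key $k'$.

\begin{lemma}\label{lem:test}
Let $X$ act on the ciphertext, with $\|X\|\le1$. A scheme with error $\e$ over one round satisfies $\EE_{c,k'}\|\cN_{c,k'}^\dagger(X)\|_\circ\le2\e$. A static scheme with error $\e$ over $N$ rounds satisfies $\EE_k\|\cE_k^\dagger(X)^v\|_\circ\le2\e$ for $v=1,\dots,N$.
\end{lemma}

\pf Eve submits half of $\ket\Phi$ and prepares a control qubit in $\ket+$. If the control is $1$, she applies to the ciphertext and a fresh ancilla $\ket0$ a unitary whose $\bra0\cdot\ket0$ block is $X$. She discards the ancilla. In the static case she does this $v$ times with the same control, resubmitting Bob's output each time. Then she stops.

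By Lemma \ref{lem:structure}(ii), for each value of the coin and final key, the $\ket1\bra0$ block of her accepted state is $\frac12(I\otimes Y)\Phi$, weighted by the undisturbed probability of that value. Here $Y=\cN_{c,k'}^\dagger(X)$ or $Y=\cE_k^\dagger(X)^v$, which she now knows.

Let $\ket\eta$ be a unit vector orthogonal to $\ket\Phi$, along the corresponding part of $(I\otimes Y)\ket\Phi$. She measures $\ket0\bra1\otimes\ket\Phi\bra\eta+\text{h.c.}$, and records $0$ after a rejection. The result lies in $[-1,1]$ and has mean $\EE\|Y\|_\circ$. In the ideal session an accepted message is still in the state $\ket\Phi$, so the mean is zero. \QED

We will choose $X$ at random. Let $G_D$ be a $D\times D$ matrix from the Gaussian unitary ensemble, with entries of variance one. It can be written as $\frac12((1+i)G'+(1-i)G'^T)$, where $G'$ has independent real standard Gaussian entries. Since $\EE\|G'\|\le2\sqrt D$ \cite{dsz}, we have
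\begin{equation}\label{eq:gue}
\EE\|G_D\|\le3\sqrt D .
\end{equation}

\noindent{\it Proof of Theorem \ref{thm:converse}: }
We begin with the overhead. Fix $c$ and $k'$, write $\cN=\cN_{c,k'}$, and let
\[
\tau=(\mathrm{id}\otimes\cN)(\Phi),\qquad\Delta=\tau-\frac Id\otimes\cN(I/d).
\]
The map taking $X$ to the traceless part of $\cN^\dagger(X)$ is the adjoint of $\rho\mapsto\cN(\rho)-\tr(\rho)\,\cN(I/d)$. Its Hilbert--Schmidt norm is therefore $d\|\Delta\|_2$, and so $\EE\|\cN^\dagger(G_D)\|_\circ^2=d\|\Delta\|_2^2$.

The mean length of a centered Gaussian vector is at least $\sqrt{2/\pi}$ times its root mean square length, as one sees by diagonalizing the covariance and using concavity of the square root. Applying Lemma \ref{lem:test} to $G_D/\|G_D\|$ and using Eq.~(\ref{eq:gue}), we get
\begin{equation}\label{eq:delta}
\EE_{c,k'}\|\Delta\|_2\le6\sqrt{\pi/2}\;\e\,2^{r/2}\le8\,\e\,2^{r/2}.
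\end{equation}

Put $L=\e2^r$. If $8L>d^2$, then $r>2m+s-3$ and we are done, so suppose that $8L\le d^2$. For each $c$, the ranks of $\tau$ summed over $k'$ are at most $\sum_{k,w}L_{kw}\le|\cK|L$. The rank thus exceeds $4L$ for at most a quarter of the keys $k'$. As the new key is uniform in the ideal session, in an undisturbed real round the rank is at most $4L$ with probability at least $\frac34-\e\ge\frac12$.

In that event let $\Pi$ project onto the support of $\tau$. Lemma \ref{lem:structure}(i) gives $\|\cN(I/d)\|\le1/d$, so $\tr(\Pi\Delta)\ge1-4L/d^2\ge\frac12$. Hence $\|\Delta\|_2\ge1/(4\sqrt L)$. Equation (\ref{eq:delta}) now gives $1/(8\sqrt L)\le8\e2^{r/2}$, which is $r\ge\frac32s-6$.

We turn to the loss. Eve submits half of $\ket\Phi$, keeps the ciphertext, and gives Bob the state $I/D$. He accepts with probability at most $\e$, since she could have sent the same state as an impersonation. For key $k$, the state of her reference system and the ciphertext is supported on the projector
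\[
\Theta_k=\sum_{w,\alpha}(I\otimes V_\alpha)\Phi(I\otimes V_\alpha)^\dagger .
\]
On receiving the recycled key $b\in\cK'$, she measures the spectral projector $\Lambda_b$ of $\sum_{k:f(k)=b}\Theta_k$ for eigenvalues at least $\frac14$. If $f(k)=b$, then $\|(I-\Lambda_b)\Theta_k\|^2\le\frac14$. In the real session, Bob therefore rejects and her test passes with probability at least $\frac34-\e$.

In the ideal session she holds $(I/d)\otimes\omega$ for some state $\omega$, and $b$ is uniform and independent. Since $\Lambda_b\le4\sum_{f(k)=b}\Theta_k$, the same event has probability at most
\[
\frac4{|\cK'|}\sum_k\tr\Big[\Theta_k\Big(\frac Id\otimes\omega\Big)\Big]
=\frac{4\cdot2^\ell}{d^2}\,\EE_k\tr(\Pi_k\omega)\le\frac{4\cdot2^\ell\e}{d^2}.
\]
This must be at least $\frac34-2\e\ge\frac14$, and so $\ell\ge2m+s-4$. \QED

\subsection{A fixed key wears out}

It remains to show that the key has to move.

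\begin{theorem}\label{thm:static}
Every static scheme with $m\ge1$ and error $\e=2^{-s}\le2^{-13}$ over $N$ rounds satisfies
\[
r\ge\tfrac32s+\tfrac12\log N-25,
\]
however long its key. For $m\ge\frac12(s+\log N)$, a static scheme attains this bound up to an additive constant.
\end{theorem}

\pf Let $H$ be Hermitian with $\|H\|\le1$. Put $\theta=N^{-1/2}$ and $X=(I+i\theta H)/\sqrt{1+\theta^2}$, so that $\|X\|\le1$. Let $\lambda$ and $\lambda'$ be two eigenvalues of $\cE_k^\dagger(H)$, drawn independently and uniformly with multiplicity. They lie in $[-1,1]$, so
\[
\delta:=|\arctan\theta\lambda-\arctan\theta\lambda'|\quad\text{satisfies}\quad\tfrac12\theta|\lambda-\lambda'|\le\delta\le\tfrac\pi2 .
\]

The operator $\cE_k^\dagger(X)^v$ is normal, with eigenvalues $(1+\theta^2)^{-v/2}(1+i\theta\lambda)^v$. The square of its $\|\cdot\|_\circ$ norm is their variance, which is half the mean squared distance between two of them. For $v\le N$ the prefactor is at least $e^{-1/2}$. The numbers $(1+i\theta\lambda)^v$ have modulus at least one, and projecting them onto the unit circle does not increase distances. Hence
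\[
\|\cE_k^\dagger(X)^v\|_\circ\ge\tfrac13\,\EE_{\lambda,\lambda'}\,g(v),\qquad g(v):=|e^{iv\delta}-1| .
\]

For any $v_0\le N$ we have $g(v_0)\le g(v)+g(|v-v_0|)$. Averaging over $v=1,\dots,N$ shows that the mean of $g$ on this range is at least a third of its maximum. The maximum is at least $\min\{1,2N\delta/\pi\}$: take $v_0=N$ if $N\delta\le\pi$, and otherwise take $v_0\delta\in[\frac\pi2,\pi]$. Averaging Lemma \ref{lem:test} over $v$ therefore gives
\begin{equation}\label{eq:spread}
\EE_k\,\EE_{\lambda,\lambda'}\min\left\{1,\ \sqrt N\,|\lambda-\lambda'|/\pi\right\}\le18\e .
\end{equation}

Now take $H=G_D/(512\sqrt D)$ if this has norm at most one, and $H=0$ otherwise. By Eq.~(\ref{eq:gue}), the second case has probability less than $1/128$. Because the $V_\alpha$ have orthogonal ranges, the matrices $V_\alpha^\dagger G_DV_\alpha$ are independent copies of $G_d$. Thus $\cE_k^\dagger(G_D)$ is distributed as $(\sum_\alpha\sigma_\alpha^2)^{1/2}G_d$. By Lemma \ref{lem:structure}(iii), at least half of the keys have at most $2\e2^r$ Kraus operators, and for these $\sum_\alpha\sigma_\alpha^2\ge1/(2\e2^r)$.

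Let $\Xi$ be the squared difference of two independently drawn eigenvalues of $G_d$. The standard moments $\EE\,\tr G_d^2=d^2$, $\EE(\tr G_d)^2=d$ and $\EE\,\tr G_d^4=2d^3+d$ give
\[
\EE\,\Xi=2(d-1/d)\ge\tfrac32d,\qquad\EE\,\Xi^2\le16(2d^2+1)\le36d^2 .
\]
By the Paley--Zygmund inequality, $\Xi\ge\frac34d$ with probability at least $1/64$. So with probability at least $\frac12(\frac1{64}-\frac1{128})=\frac1{256}$ over $k$, $G_D$, $\lambda$ and $\lambda'$,
\[
|\lambda-\lambda'|\ge\frac{\sqrt{3/8}}{512}\,2^{-r}\e^{-1/2}.
\]
Averaging Eq.~(\ref{eq:spread}) over $H$, we obtain
\[
\min\left\{1,\ 2^{-12-r}\sqrt{N/\e}\right\}\le256\cdot18\,\e<2^{13}\e\le1 .
\]
The minimum is thus attained by the second term, and the lower bound follows.

For the upper bound, run Protocol \ref{pro:main} without ever moving the key. In the proof of Theorem \ref{thm:main}, $S$ becomes the contraction $\bra+_W$. Each $\xi_i$ reaches the final vector through a contraction, so the triangle inequality replaces Eq.~(\ref{eq:sum}) by $\|\phi-\psi\|\le\sum_i\|\xi_i\|\le\sqrt{N\delta_2}$. The left side of Eq.~(\ref{eq:error}) is then at most $2^{-s}$ for $t=\lceil s\rceil+3$ and $j=\lceil\frac12(s+\log N)\rceil+2$. \QED

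\section{Applications}
\label{sec:app}

\subsection{Insecure feedback}

One might worry that authenticating Bob's verdicts brings back the dependence on $N$. It need not. Use the scheme of Theorem \ref{thm:onebit}, and let Alice include a fresh random $s$-bit receipt in each message. Bob returns the receipt in the clear when he accepts. Alice continues if it is correct, and otherwise halts for good and recycles nothing.

An adversary for the authenticated setting can generate and check the receipts herself. Her imitation is exact unless Alice is sent the correct receipt for a message which Bob has not accepted. In the ideal session such a receipt is independent of Eve's view. Eve has only one guess in the whole session, since a wrong guess halts Alice. The error therefore increases by at most $2^{-s}$. A fixed finite key and insecure channels thus suffice for an unlimited number of private quantum messages, with total error $2^{1-s}$.

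\subsection{Key streams and restarts}

If the messages are random bits, Alice and Bob obtain an unending stream of key. Its total error is $2^{-s}$ and its block length is fixed, whereas the construction in \cite{mqr} lets the blocks grow so that the errors are summable.

After a rejection they can begin a new session by replacing $x$ and $y$ from a reserve. A reserve of $b(2m+s+9)$ bits pays for $b$ restarts, and by composition the total error is then at most $(b+1)2^{-s}$. Only rejected messages add to the error.

\section{Discussion}
\label{sec:disc}

The basic law of privacy in \cite{oh}, $\delta K\le\delta Q-\delta M$, bounds the gain in key by the excess of qubits sent over message qubits. It allows the key length to be preserved with no excess at all. For schemes in the sense of Definition \ref{def:scheme} with $m>s/2$, we have found that the least excess at error $2^{-s}$ is $\frac32s+O(1)$. It is the same for one message as for arbitrarily many.

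Several questions remain. We have not optimized the term $11s$ in the key length, and for small $N$ the codes of \cite{bcgst,portmann} use a shorter key. Our lower bounds assume that undisturbed messages are always accepted and delivered exactly, and we have not settled the case of messages much shorter than $s$. Finally, noise does not affect the security bound, but it does cause rejections. Over a noisy channel the length of a session is therefore limited by the failure rate of an outer error-correcting code.

\end{document}
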